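# Uniformly least reliable graphs exist: the minimum $h$-vector of a connected simple graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boesch, Satyanarayana and Suffel conjectured in 1990 that one explicit graph $L_{n,m}$ minimizes all-terminal reliability, for every edge probability, among connected simple graphs with $n$ vertices and $m$ edges. We prove the conjecture for all $n$ and $m$, in a stronger form: $L_{n,m}$ minimizes every entry of the $h$-vector of the cographic matroid. We determine all extremal graphs. We also show that the result does not extend to the two-variable Tutte polynomial: Kahl's Tutte polynomial poset need not have a minimum element.

## 1. Introduction

Let $\mathcal C_{n,m}$ be the set of connected simple graphs with $n$ vertices and $m$ edges, where $n-1\le m\le\binom n2$. Their cyclomatic number is $\nu=m-n+1$. For $G\in\mathcal C_{n,m}$, the *reliability* $R(G,p)$ is the probability that $G$ stays connected when each edge is kept independently with probability $p$. Let $N_i(G)$ be the number of connected spanning subgraphs with $i$ edges, and let $T_G(x,y)$ be the Tutte polynomial. The *$h$-vector* of $G$ is defined by
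$$T_G(1,y)=\sum_i N_i(G)(y-1)^{i-n+1}=\sum_{i=0}^{\nu}h_i(G)\,y^{\nu-i}.$$
It is the $h$-vector of the cographic matroid of $G$, and
$$R(G,p)=p^{n-1}\sum_i h_i(G)(1-p)^i,\qquad N_{n-1+k}(G)=\sum_i\binom{\nu-i}{k}h_i(G).\tag{1}$$

Every $\nu\ge1$ can be written uniquely as $\nu=\binom{n_0-2}{2}+g-1$ with $2\le g\le n_0-1$. Let $B_\nu$ be the complete graph $K_{n_0-1}$ together with one more vertex joined to $g$ of its vertices, and put $B_0=K_1$. Let $L_{n,m}\in\mathcal C_{n,m}$ be obtained from $B_\nu$ by attaching pendant edges at a vertex of maximum degree.

**Conjecture** (Boesch, Satyanarayana and Suffel [1]). *For all $G\in\mathcal C_{n,m}$ and all $p\in[0,1]$, we have $R(G,p)\ge R(L_{n,m},p)$.*

Kelmans [7, §§1 and 7.5] lists as open even the weaker question of whether every $\mathcal C_{n,m}$ contains a graph that is least reliable for all $p$. The corresponding question for most reliable graphs has a negative answer [6].

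### Previous results

- Kelmans [6] and Satyanarayana, Schoppmann and Suffel [10] found an edge-shifting operation that reduces the problem to threshold graphs. Kahl [4] extended this reduction to the Tutte polynomial.
- The conjecture is known for $m\ge\binom{n-1}{2}+1$, by Kelmans (see [7, §1]) and by Petingi, Saccoman and Schoppmann [8]. It is also known for small cyclomatic number; see [7].
- Bogdanowicz [2] proved that $L_{n,m}$ minimizes the number of spanning trees $\sum_i h_i$. This is the leading coefficient of $R$ as $p\to0$.
- The minimum of the last entry $h_\nu$, the absolute value of the reliability domination, was found in [1].

To my knowledge the general conjecture has remained open.

### New results

**Theorem A.** *For every $G\in\mathcal C_{n,m}$ and every $i$,*
$$h_i(G)\ge h_i(L_{n,m}).$$
*Equality holds for all $i$ if and only if $G$ is obtained from $B_\nu$ by successively attaching pendant vertices.*

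By (1), this has the following consequence.

**Corollary B.** *The Boesch–Satyanarayana–Suffel conjecture is true. Moreover, $N_i(G)\ge N_i(L_{n,m})$ for every $i$. Unless $G$ is one of the extremal graphs in Theorem A, $R(G,p)>R(L_{n,m},p)$ for every $p\in(0,1)$.*

One may ask for a two-variable version. Following Kahl [4] (see also [5]), write $G'\preccurlyeq G$ if
$$T_G(x,y)-T_{G'}(x,y)=(x+y-xy)P(x,y)$$
and $P$ has nonnegative coefficients. Following Romero [9], write $G'\preccurlyeq_W G$ under the weaker condition that $P(x+1,y+1)$ has nonnegative coefficients. Setting $x=1$ shows that $L_{n,m}\preccurlyeq G$ would imply the inequality in Theorem A. This strengthening is false.

**Theorem C.** *For every $C\ge1$ there is $\nu_0$ such that, if $m\le Cn$ and $m-n+1\ge\nu_0$, then $\mathcal C_{n,m}$ has no minimum element for $\preccurlyeq_W$, and hence none for $\preccurlyeq$.*

### Method

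Constantinescu and Varbaro [3] found a matroid with componentwise minimal dual $h$-vector among all matroids with given rank and given sizes of parallel classes. They iterate the deletion–contraction recursion for $h$-vectors over a whole parallel class, and compare the resulting sums term by term with the help of a switching lemma. For simple matroids their minimizer is $U_{2,\nu+2}$ together with coloops. It is not graphic when $\nu\ge2$, so their theorem does not answer the question for graphs.

We follow their strategy with the edges at a vertex in place of a parallel class (Lemma 2). A multigraph form of Kelmans's operation takes the place of their switching lemma (Lemma 3). The new ingredients are Propositions 4 and 6. They give two operations that lower the $h$-vector of a threshold graph, where Kelmans's operation makes no further progress. The proofs do not rely on any of the results cited above.

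## 2. Deletion, contraction and shifting

Multigraphs have at least one vertex and may have loops and parallel edges. For a multigraph $A=(V,E)$ put
$$T(A)=\sum_{\substack{S\subseteq E\\ (V,S)\text{ connected}}}(y-1)^{|S|-|V|+1}\in\mathbb Z[y].$$
Thus $T(A)=T_A(1,y)$ if $A$ is connected, and $T(A)=0$ otherwise. **All inequalities between polynomials are coefficientwise in $y$.** We write $[r]=1+y+\dots+y^{r-1}$, with $[0]=0$.

The multigraph $A+ab$ has one more edge joining $a$ and $b$ than $A$; this edge is a loop if $a=b$. For $a\ne b$, the multigraph $A/ab$ is obtained by identifying $a$ and $b$ and keeping all edges. Splitting the sum according to whether the new edge is used gives
$$T(A+ab)=T(A)+T(A/ab)\quad(a\ne b),\qquad T(A+aa)=y\,T(A).\tag{2}$$

**Lemma 1.** *We have $T(A)\ge0$. If $a\ne b$, then $T(A+ab)\ge T(A)$ and $T(A+ab)\ge y\,T(A)$.*

*Proof.* The first claim follows from (2) by induction on the number of edges, and the second then follows from (2).

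For the third, sort the connected spanning subgraphs of $A+ab$ by their intersection with $E(A)$. This intersection is either connected, or has exactly two components and separates $a$ from $b$. Hence
$$T(A+ab)=y\,T(A)+\sum_{X:\ a\in X,\ b\notin X}T(A[X])\,T(A[V\setminus X]),$$
where $A[X]$ is the multigraph induced on $X$. The sum is nonnegative. ∎

**Lemma 2 (vertex elimination).** *Let $A'$ be obtained from $A$ by adding a new vertex $z$ and edges $zt_1,\dots,zt_r$, where the $t_i\in V(A)$ need not be distinct. Then*
$$T(A')=\sum_{i=1}^r T(A+t_it_1+\dots+t_it_{i-1}).$$

*Proof.* For $r=0$ both sides vanish. For $r\ge1$ apply (2) to the edge $zt_r$. Contraction gives the last summand, and deletion gives the others by induction. ∎

In particular, attaching a pendant vertex does not change $T$. So $T(L_{n,m})=T(B_\nu)$.

Let $\mu(a,t)$ be the number of edges joining $a$ and $t$. For $a\neq b$, say that $a$ *dominates* $b$ if $\mu(a,t)\ge\mu(b,t)$ for all $t\notin\{a,b\}$. The next lemma is a multigraph version of the monotonicity of Kelmans's operation [6, 10]. For simple graphs it is contained in Kahl's work [4].

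**Lemma 3 (shifting).** *Suppose $a$ dominates $b$ in $A$. Let $t_1,\dots,t_r$ be vertices different from $b$, with repetitions allowed. Then*
$$T(A+at_1+\dots+at_r)\le T(A+bt_1+\dots+bt_r).$$

*Proof.* If $t_i=a$, replace the loop $at_i$ on the left by an edge $ab$. By (2) and Lemma 1 this does not decrease the left side. The edge now occurs on both sides and can be absorbed into $A$ without affecting domination. So assume that no $t_i$ lies in $\{a,b\}$.

Call an edge of $A$ *inner* unless it joins $\{a,b\}$ to its complement. We use induction on the number of inner edges. If $e$ is an inner edge, apply (2) to $e$ on both sides.

- If $e$ is a loop, it contributes a factor $y$ to both sides.
- If $e$ joins $a$ and $b$, the two contractions coincide, and induction applies to the deletions.
- If $e$ joins two vertices outside $\{a,b\}$, then $a$ dominates $b$ both after deleting and after contracting $e$. Induction applies to both pairs of terms.

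Now suppose there are no inner edges. Let $s_1,\dots,s_\ell$ be the vertices other than $a,b$. Put $\alpha_i=\mu(a,s_i)$ and $\gamma_i=\mu(b,s_i)$, computed in $A$, so that $\gamma_i\le\alpha_i$. Let $\beta_i$ be the number of occurrences of $s_i$ among $t_1,\dots,t_r$. Set
$$P_i=[\alpha_i+\beta_i]+[\gamma_i],\qquad Q_i=[\alpha_i]+[\gamma_i+\beta_i].$$

Write $A_a$ and $A_b$ for the multigraphs on the left and right of the claimed inequality. A spanning subgraph of either is connected exactly when no $s_i$ is isolated and some $s_i$ is joined to both $a$ and $b$. Therefore
$$(y-1)T(A_a)=\prod_i[\alpha_i+\beta_i+\gamma_i]-\prod_iP_i,\qquad (y-1)T(A_b)=\prod_i[\alpha_i+\beta_i+\gamma_i]-\prod_iQ_i .$$
Since $P_i-Q_i=(y-1)\,y^{\gamma_i}[\alpha_i-\gamma_i][\beta_i]$, telescoping gives
$$T(A_b)-T(A_a)=\sum_i y^{\gamma_i}[\alpha_i-\gamma_i][\beta_i]\prod_{j<i}P_j\prod_{j>i}Q_j\ \ge\ 0.\qquad∎$$

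## 3. The first operation: making a vertex universal

A vertex is *universal* if it is adjacent to every other vertex. For a simple graph $H$ with enough universal vertices, we use two constructions:

- $H^{(d)}$ is $H$ with one new vertex joined to $d$ universal vertices.
- $H\langle k\rangle$ is the multigraph $H+w_0w_1+\dots+w_0w_k$, where $w_0,\dots,w_k$ are distinct universal vertices.

Every permutation of the universal vertices is an automorphism of $H$, so both are well defined up to isomorphism. Lemma 2 gives
$$T(H^{(d)})=\sum_{k=0}^{d-1}T(H\langle k\rangle).\tag{3}$$

**Proposition 4.** *Let $H$ be a simple graph with at least $\delta$ universal vertices. Let $u$ be a vertex that is nonadjacent to exactly $c\le\delta-1$ other vertices. Let $\widehat H$ be obtained by adding the $c$ missing edges at $u$. Then*
$$T\big(\widehat H^{(\delta-c)}\big)\le T\big(H^{(\delta)}\big).$$

*Proof.* We use induction on $c$. The case $c=0$ is trivial, so let $c\ge1$.

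Put $G=H^{(\delta)}$. Let $v$ be its new vertex, with neighbours $w_1,\dots,w_\delta$. Let $u_1,\dots,u_c$ be the non-neighbours of $u$ in $H$. None of $u,u_1,\dots,u_c$ is universal in $H$, so they are different from the $w_i$.

By (2), the induction hypothesis for $H+uu_c$, and (3),
$$T(G)+T(G/uu_c)=T(G+uu_c)\ge T\big(\widehat H^{(\delta-c+1)}\big)=T\big(\widehat H^{(\delta-c)}\big)+T\big(\widehat H\langle\delta-c\rangle\big).$$
So it suffices to prove
$$T(G/uu_c)\le T\big(\widehat H\langle\delta-c\rangle\big).\tag{4}$$

The vertex $u_c$ is adjacent to every $w_i$, so it dominates $v$ in $G$. Lemma 3 gives $T(G+uu_c)\le T(G+uv)$. Subtracting $T(G)$, we obtain
$$T(G/uu_c)\le T(G/uv)=T(H+uw_1+\dots+uw_\delta).$$

For $i=1,\dots,c$ in turn, replace the added edge $uw_i$ by $uu_i$. At step $i$, once the added edge $uw_i$ is removed, $w_i$ is still universal and $u_i$ meets no parallel edges. Thus $w_i$ dominates $u_i$, and by Lemma 3 the replacement does not decrease $T$.

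The final multigraph is $\widehat H+uw_{c+1}+\dots+uw_\delta$. Since $u$ is universal in $\widehat H$, this is $\widehat H\langle\delta-c\rangle$. This proves (4). ∎

## 4. The second operation: replacing a vertex by a star

The next lemma bounds the possible loss when edges are moved to a universal vertex.

**Lemma 5.** *Let $w_1,\dots,w_d$ be distinct universal vertices of a multigraph $A$. Let $w$ be one of them, and suppose that $w$ meets no parallel edges. Let $A^+$ be $A$ with a new vertex $z$ joined once to each of $w_1,\dots,w_d$. Then, for $t_1,\dots,t_r\in V(A)\setminus\{w\}$,*
$$T(A^++zt_1+\dots+zt_r)\le T(A^++wt_1+\dots+wt_r)+\sum_{i=1}^rT(A+t_it_1+\dots+t_it_{i-1}).$$

*Proof.* Put $A_k=A+w_kw_1+\dots+w_kw_{k-1}$. Apply Lemma 2 to $z$ on the left, listing the ends of its edges in the order $t_1,\dots,t_r,w_1,\dots,w_d$. The left side equals
$$\sum_{i=1}^rT(A+t_it_1+\dots+t_it_{i-1})+\sum_{k=1}^dT(A_k+w_kt_1+\dots+w_kt_r).$$
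Lemma 2 also gives
$$T(A^++wt_1+\dots+wt_r)=\sum_{k=1}^dT(A_k+wt_1+\dots+wt_r).$$

We compare the two sums over $k$ term by term. If $w_k=w$, the terms are equal. Suppose $w_k\ne w$. All edges added to $A$ in forming $A_k$ meet $w_k$. So in $A_k$ we have $\mu(w,t)=1\le\mu(w_k,t)$ for every $t\notin\{w,w_k\}$. Hence $w_k$ dominates $w$ in $A_k$, and Lemma 3 applies. ∎

**Proposition 6.** *Let $H$ be a simple graph, and let $W$ be a set of $d\ge\delta\ge2$ universal vertices. Suppose that $u_0,\dots,u_{\delta-1}$ are distinct vertices, each with neighbourhood exactly $W$. Then*
$$T(H+u_0u_1+\dots+u_0u_{\delta-1})\le T\big(H^{(\delta)}\big).$$

*Proof.* Call $u_0,\dots,u_{\delta-1}$ the *twins*. For $0\le j\le\delta$, let $H_j$ be $H$ with the last $j$ twins deleted. For $0\le k\le\delta-1$ put
$$a_{j,k}=T(H_j\langle k\rangle),$$
with the added star placed in $W$. By (3),
$$T\big(H^{(\delta)}\big)=\sum_{k=0}^{\delta-1}a_{0,k}.\tag{5}$$

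For $j<\delta$, apply Lemma 2 to a twin in $H_j\langle k\rangle$. This gives $d$ terms, each the polynomial of $H_{j+1}\langle k\rangle$ with some non-loop edges added. Since $d\ge\delta$, Lemma 1 gives
$$a_{j,k}\ge\delta\,a_{j+1,k}.\tag{6}$$

For nonnegative integers with $i+j+k=\delta-1$, let $M(j,i,k)$ be obtained from $H_j$ by adding edges from $u_0$ to $i$ distinct other twins and to $k$ distinct vertices of $W$. This multigraph is well defined up to isomorphism. Write $b(j,i,k)=T(M(j,i,k))$. The polynomial to be bounded is $b(0,\delta-1,0)$.

*Step 1: the leaves of the star.* Let $i\ge1$, and let $z$ be a twin adjacent to $u_0$ in $M(j,i,k)$. Deleting $z$ leaves $A\cong M(j+1,i-1,k)$. Since $k<d$, some $w\in W$ meets no parallel edges. Lemma 5 with $r=1$ and $t_1=u_0$ gives
$$b(j,i,k)\le b(j,i-1,k+1)+b(j+1,i-1,k).$$
Iterating this inequality gives
$$b(0,\delta-1,0)\le\sum_{j=0}^{\delta-1}\binom{\delta-1}{j}\,b(j,0,\delta-1-j).\tag{7}$$

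*Step 2: the centre of the star.* Let $k=\delta-1-j$. Apply Lemma 5 to $M(j,0,k)$ with $z=u_0$, $A=H_{j+1}$ (up to renaming twins) and $A^+=H_j$. Take $t_1,\dots,t_k\in W$ to be the other ends of the added edges. Take $w\in W$ different from all of them, which is possible since $k<d$. We obtain
$$b(j,0,k)\le a_{j,k}+\sum_{l=0}^{k-1}a_{j+1,l}.\tag{8}$$

*Step 3: summation.* Substitute (8) into (7), and use the bound $a_{j,k}\le\delta^{-j}a_{0,k}$ that follows from (6). Collecting terms gives
$$b(0,\delta-1,0)\le\sum_{j=0}^{\delta-1}c_j\,a_{0,\delta-1-j},\qquad c_j=\frac1{\delta^{j}}\binom{\delta-1}{j}+\sum_{i=0}^{j-1}\frac1{\delta^{i+1}}\binom{\delta-1}{i}.$$
Here $c_0=1$, and
$$\delta^{j+1}(c_{j+1}-c_j)=\binom{\delta-1}{j+1}+\binom{\delta-1}{j}-\delta\binom{\delta-1}{j}=\Big(\frac{\delta}{j+1}-\delta\Big)\binom{\delta-1}{j}\le0 .$$
So every $c_j\le1$. Since each $a_{0,k}\ge0$, the proposition follows from (5). ∎

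## 5. Proof of Theorem A

### The inequality

We must show that $T(G)\ge T(B_\nu)$ for every connected simple graph $G$ with cyclomatic number $\nu$. Fix $\nu$ and suppose this fails. Choose a counterexample $G$ with the fewest vertices. Subject to this, choose it with the smallest minimum degree $\delta$, and then with the largest sum of squared degrees.

Any connected simple graph $G'$ with cyclomatic number $\nu$ and $T(G')\le T(G)$ is also a counterexample. Clearly $G\ne K_1$. Deleting a pendant vertex preserves $T$ and $\nu$, so $\delta\ge2$.

Call two vertices *comparable* if one dominates the other. The following claim is the usual reduction to threshold graphs.

**Claim.** *Any two vertices of $G$ are comparable.*

Suppose not. Then some incomparable pair $a,b$ is at distance at most $2$. This is clear if the diameter is at most $2$. Otherwise, take the two middle vertices of a shortest path between vertices at distance $3$.

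Assume $\deg a\ge\deg b$. Let $t_1,\dots,t_r$ be the neighbours of $b$ that are different from $a$ and not adjacent to $a$. We have $r\ge1$, since $a$ does not dominate $b$. Form $G'$ by replacing each edge $bt_i$ by $at_i$.

The graph $G'$ is simple. It is connected, because a path of length at most $2$ from $a$ to $b$ survives. Since $a$ dominates $b$ once the edges $bt_i$ are removed, Lemma 3 gives $T(G')\le T(G)$. The minimum degree has not increased. The sum of squared degrees has increased by $2r(\deg a-\deg b+r)>0$. This contradicts the choice of $G$ and proves the claim.

The property in the claim passes to induced subgraphs. In a simple graph with this property, $\deg a\ge\deg b$ implies that $a$ dominates $b$. So a vertex of minimum degree is dominated by all other vertices, and therefore *all its neighbours are universal*.

Let $v$ be a vertex of degree $\delta$ in $G$, and put $H=G-v$. Then $G=H^{(\delta)}$. If $H$ were complete, $G$ would be $B_\nu$. So $H$ is not complete.

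Let $W$ be the set of universal vertices of $H$, so that $|W|\ge\delta$. Let $U$ be the set of vertices of $H$ whose neighbourhood in $H$ is exactly $W$. A vertex of minimum degree in $H$ is not universal and has only universal neighbours, so $U\ne\emptyset$.

**Case 1: $|U|\ge\delta$.** Proposition 6 gives a connected simple graph $G'$ with $T(G')\le T(G)$. It has one vertex fewer and one edge fewer than $G$, so it has the same cyclomatic number. This contradicts the choice of $G$.

**Case 2: $|U|\le\delta-1$.** We find a vertex $u$ of $H$ with exactly $c$ non-neighbours in $H$, where $1\le c\le\delta-1$. Put $Z=V(H)\setminus(W\cup U)$.

If $Z=\emptyset$, take any $u\in U$. It has $|U|-1$ non-neighbours, and this number is positive because $u$ is not universal.

If $Z\ne\emptyset$, take $u\in Z$ of largest degree in $H$. Every $z\in Z\setminus\{u\}$ has a neighbour $z'$ in $H$ outside $W$. This neighbour is not in $U$, so it lies in $Z$. Either $z'=u$, or $u$ dominates $z'$ in $H$. In both cases $z$ is adjacent to $u$. So the non-neighbours of $u$ are exactly the vertices of $U$.

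Proposition 4 now gives a connected simple graph $G'=\widehat H^{(\delta-c)}$ with $T(G')\le T(G)$. It has the same numbers of vertices and edges as $G$, and it has a vertex of degree $\delta-c<\delta$. This again contradicts the choice of $G$, and the inequality is proved.

### The case of equality

Attaching pendant vertices preserves $T$, so the stated graphs give equality. Conversely, suppose $T(G)=T(B_\nu)$. If $\nu=0$, then $G$ is a tree and we are done. Let $\nu\ge1$, with $n_0$ and $g$ as in the introduction.

Contract all bridges of $G$. The result $G_0$ is simple, connected and bridgeless, and has cyclomatic number $\nu$. By (2), $T(G_0)=T(G)$.

In a connected graph with cyclomatic number $\nu$, the coefficient of $(y-1)^{\nu-i}$ in $T$ counts the sets of $i$ edges whose removal leaves the graph connected. There are no such sets for $i>\nu$. So these counts agree for $G_0$ and $B_\nu$, for every $i$.

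Both graphs are bridgeless, so the case $i=1$ shows that they have the same number of edges. Hence $G_0$ has $n_0$ vertices and lacks exactly $n_0-1-g$ edges of $K_{n_0}$.

The graph $B_\nu$ can be disconnected by removing $g$ edges, so by the case $i=g$ the same holds for $G_0$. Thus $G_0$ has a cut with at most $g$ edges. If its sides have sizes $s$ and $n_0-s$, then
$$n_0-1\le s(n_0-s)\le g+(n_0-1-g)=n_0-1 .$$
So one side is a single vertex, and all missing edges meet that vertex. Hence $G_0\cong B_\nu$.

Finally, $B_\nu$ is $2$-connected, and contracting bridges leaves the other blocks unchanged. So $G$ has one block isomorphic to $B_\nu$, and all its other blocks are bridges. ∎

## 6. Proof of Theorem C

Let $\nu$ be large and $m\le Cn$. Suppose $M\in\mathcal C_{n,m}$ satisfies $M\preccurlyeq_W G$ for all $G\in\mathcal C_{n,m}$.

Taking $G=L_{n,m}$ and $(x,y)=(1,2)$ gives $T_M(1,2)\le T_{L_{n,m}}(1,2)$. By Theorem A, the two graphs have the same $h$-vector, and $M$ is $B_\nu$ with trees attached.

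**A necessary condition.** Let $c(S)$ be the cyclomatic number of an edge set $S$. For $\theta>0$, the subset expansion of the Tutte polynomial gives
$$\theta^{\,n-1}\,T_G\big(1+\theta^{-1},\,1+\theta z\big)=\sum_{S\subseteq E(G)}\theta^{|S|}z^{c(S)} .$$
Under this substitution $x+y-xy=1-z$. So the sum for $G$ minus the sum for $M$ equals $1-z$ times a polynomial in $z$ with nonnegative coefficients. In particular, the coefficients of $1$, $z$ and $z^2$ in this difference have a nonnegative sum.

Take $\theta=p/(1-p)$, and write $G_p$ for the random set of edges kept with probability $p$. Multiplying by $(1-p)^m$ and passing to complements, we get
$$\Pr[c(G_p)\ge3]\le\Pr[c(M_p)\ge3]\qquad\text{for all }G\in\mathcal C_{n,m},\ p\in(0,1).\tag{9}$$

We show that (9) fails. Fix $\varepsilon\in(0,\tfrac12)$ so small that $\lambda=\varepsilon^2/(4C)$ satisfies
$$e^{-\lambda}\lambda^4/24>8\varepsilon^9 .\tag{10}$$
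This is possible because the left side has order $\varepsilon^8$. Put $p=\varepsilon/n_0$. All limits below are as $\nu\to\infty$, and $\nu/n_0^2\to\frac12$.

**A lower bound for a suitable $G$.** Let $s=\lfloor\nu/(2C)\rfloor$. Then $1\le s\le\nu$ and $s\le n/2\le n-2$. Start with $K_{2,s}$, attach pendant vertices until there are $n$ vertices, and add edges until there are $m$ edges. This gives a graph $G\in\mathcal C_{n,m}$.

The subgraph $K_{2,s}$ consists of $s$ edge-disjoint paths of length two with common ends. If four of them are kept, then $c(G_p)\ge3$. Since $sp^2\to\lambda$,
$$\Pr[c(G_p)\ge3]\ge\binom s4p^8(1-p^2)^{s-4}\longrightarrow e^{-\lambda}\lambda^4/24 .$$

**An upper bound for $M$.** All cycles of $M$ lie in $B_\nu$, which has $n_0$ vertices. If $c(M_p)\ge3$, then $M_p$ has three vertex-disjoint cycles or a component with at least two cycles.

By the union bound, the first event has probability at most
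$$\Big(\sum_{\ell\ge3}(n_0p)^\ell\Big)^3\le8\varepsilon^9 .$$

In the second event, $M_p$ contains a theta graph, two cycles meeting in one vertex, or two disjoint cycles joined by a path. Such a subgraph lies in $B_\nu$. It consists of a path on some number $\ell$ of vertices and two further edges, one from each end of the path to another vertex of the path. So the second event has probability at most
$$\sum_{\ell\ge1}n_0^\ell\,\ell^2p^{\ell+1}=\frac{\varepsilon}{n_0}\sum_{\ell\ge1}\ell^2\varepsilon^\ell\longrightarrow0 .$$

These bounds depend only on $\nu$ and $C$. By (10), they contradict (9) once $\nu$ is large enough in terms of $C$. ∎
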